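# Every C\*-2-category is a full 2-category of C\*-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every small C\*-2-category with direct sums and subobjects is the 2-category of *all* finite correspondences and *all* intertwiners between some family of unital C\*-algebras. This gives a Gelfand–Naimark theorem for C\*-tricategories that is full on 2-cells and 3-cells. It also shows that every unitary tensor category is the entire finite bimodule category of a simple nuclear C\*-algebra. As a by-product we obtain, in ZFC, a simple nuclear C\*-algebra on a separable Hilbert space that has no outer automorphisms and is not isomorphic to its opposite.

## 1. Introduction

C\*-2-categories, the hom-objects of Ferrer's C\*-tricategories [F], are modelled on C\*-algebras, bimodules and intertwiners. The Gelfand–Naimark theorems of [F] represent these structures faithfully, but do not say that the representation is full at any level. This leaves the inverse problem:

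> Which C\*-2-categories consist of all the bimodules between some C\*-algebras? In particular, which tensor categories are the full quantum symmetry of a C\*-algebra?

We solve this problem.

We use the definitions of [F] and compose 1-cells from left to right. A C\*-2-category $\mathcal C$ is *complete* if each $\mathcal C(a,b)$ has finite direct sums (including $0$) and subobjects. These can always be adjoined. It is *separable* if it has countably many objects, countably many isomorphism classes of 1-cells, and separable spaces of 2-cells.

Let $\mathsf{Corr}$ be the C\*-2-category of unital C\*-algebras and *finite correspondences*. A 1-cell from $A$ to $B$ is a finitely generated projective right Hilbert $B$-module with a unital left \*-action of $A$. The 2-cells are the adjointable bimodule maps.

**Theorem A.** *Let $\mathcal C$ be a small complete C\*-2-category. There are unital C\*-algebras $A_a$ and a †-2-functor $\Phi:\mathcal C\to\mathsf{Corr}$ with $\Phi(a)=A_a$ such that every*
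$$\Phi:\mathcal C(a,b)\longrightarrow \mathsf{Corr}(A_a,A_b)$$
*is an equivalence. Moreover:*

1. *If $\operatorname{End}(X)$ is nuclear for every 1-cell $X$, then every $A_a$ is nuclear.*
2. *If all 1-cells have conjugates and $\operatorname{End}(1_b)=\mathbb C$, then $A_b$ is simple and purely infinite.*
3. *If $\mathcal C$ is separable, then every $A_a$ acts faithfully on a separable Hilbert space.*
4. *Every \*-homomorphism $A_a^{\rm op}\to A_b$ is zero.*

Completeness is clearly necessary. So the theorem characterizes the full sub-2-categories of $\mathsf{Corr}$ on sets of objects.

**Corollary B.** *Every small C\*-3-category with complete hom-2-categories is equivalent to one whose 1-cells are unital C\*-algebras, whose 2-cells are all finite correspondences between parallel 1-cells, and whose 3-cells are all intertwiners.*

A *unitary tensor category* is a small complete C\*-tensor category with conjugates and simple unit.

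**Corollary C.** *For every unitary tensor category $\mathcal C$ there is a unital simple nuclear purely infinite C\*-algebra $B$ with $\mathsf{Corr}(B,B)\simeq\mathcal C$, such that every nonzero finite correspondence comes from a unital endomorphism of $B$.*

**Corollary D.** *Every group $G$ is $\operatorname{Out}(B)$ for a unital simple nuclear purely infinite C\*-algebra $B$ into which $B^{\rm op}$ does not embed. If $G$ is countable, one can take $B\subset B(\ell^2)$.*

All of these are theorems of ZFC.

### Previous results

I describe the literature from memory.

*Fully faithful realizations* are known for categories with conjugates. For von Neumann algebras this goes back to Popa [Po]; see [BHP] for tensor categories and [GY] for bicategories. For C\*-algebras see Yuan [Y], Hartglass–Hernández Palomares [HH] and Kitamura [Ki], who realizes every countable unitary tensor category on $\mathcal O_2$. These results do not control the other bimodules of the algebra.

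*Exact realizations* are known for special classes, using deformation/rigidity of II₁ factors. They include representation categories of compact groups (Falguières–Vaes [FV]) and fusion categories (Falguières–Raum [FR]).

Farah and Hirshberg [FH] constructed simple nuclear C\*-algebras that have only inner automorphisms and are not isomorphic to their opposites. They assumed Jensen's diamond principle, which is independent of ZFC.

To my knowledge, exact realization for arbitrary categories is new, even for unitary tensor categories. So is Corollary D in ZFC, even for trivial $G$. Section 7 records the limits of the theorem.

### Method

We begin with a Fock construction in the style of Doplicher–Roberts and Pimsner. We then adjoin projections one at a time, each chosen so that some unwanted homomorphism has nowhere to send it.

This strategy comes from the realization of endomorphism rings by Corner, Shelah, Dugas and Göbel (see [CG]), and from Koszmider's Banach spaces with few operators [Ko]. The key point here is Lemma 2: each extension is *linear* in the new projection. Convexity then protects the earlier steps. The same lemma leads to nuclearity.

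## 2. The Fock model

### Cardinals

By [F, §2.7] we may assume that $\mathcal C$ is strict. In the separable case we first pass to one 1-cell in each isomorphism class. The strictification uses finite strings of 1-cells, so it still has countably many.

Put $\kappa_0=1$ in the separable case. Otherwise let $\kappa_0$ be an infinite cardinal at least the number of 2-cells. Set
$$\kappa_{n+1}=2^{\kappa_n},\qquad \lambda=\sup_n\kappa_n,\qquad\theta=2^\lambda .$$
In the separable case $\lambda=\aleph_0$, and "fewer than $\lambda$" means finite. In all cases $\theta^\lambda=\theta$, $\operatorname{cf}\theta>\lambda$ by König's theorem, and a union of fewer than $\lambda$ finite sets has size less than $\lambda$.

Let $\mathbb T$ be the tree of finite sequences $\sigma=(\sigma_1,\dots,\sigma_n)$ with $\sigma_k<\kappa_k$. The *level* of $\sigma$ is $|\sigma|=n$. A *branch* is the set of finite initial segments of an infinite such sequence. There are $\prod_{k\geq0}2^{\kappa_k}=\theta$ branches, and distinct branches have finite intersection.

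Fix a well-order $\prec$ of $\mathbb T$ that lists lower levels first. Each node has fewer than $\lambda$ predecessors.

### Words

Take an alphabet in which each letter $i$ is labelled by a 1-cell $X_i$. It consists of:

* one letter $\ell(X)$ labelled $X$, for each 1-cell $X$;
* a set $I_a$ of $\lambda$ letters labelled $1_a$, for each object $a$;
* a *marker* $(a,\sigma)$ labelled $1_a$, for each object $a$ and each $\sigma\in\mathbb T$.

A *word from $a$ to $b$* is a finite string $\mu=i_1\cdots i_n$ whose labels compose to a 1-cell $X_\mu\in\mathcal C(a,b)$. There is an empty word $\varnothing$ at each $a$, with label $1_a$. There are at most $\lambda$ words.

### Operators

Represent each C\*-category $\mathcal C(a,b)$ faithfully on Hilbert spaces [GLR], using separable spaces in the separable case. Write $[X]$ for the space assigned to $X$. For $X\in\mathcal C(a,b)$ put
$$H(X)=\bigoplus_{\mu\text{ ending at }a}[X_\mu X].$$

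Let $X,Y$ have the same target. Consider the bounded operators $T:H(X)\to H(Y)$ whose entries $T_{\mu\nu}$ are 2-cells $X_\nu X\to X_\mu Y$, with finitely many nonzero entries in each row and column. Entries between non-parallel 1-cells are zero. Let $\mathcal L(X,Y)$ be the norm closure of this space. These spaces are closed under products and adjoints. Counting matrices gives $|\mathcal L(X,Y)|\le\theta$.

We use four constructions.

**Whiskering.** For a composable 1-cell $W$, let $T\otimes W\in\mathcal L(XW,YW)$ have entries $T_{\mu\nu}\otimes 1_W$. The norm of a matrix is the supremum of the norms of its finite corners, and \*-functors are contractive. So whiskering is well defined and contractive. It preserves products and adjoints.

**2-cells.** A 2-cell $h:X\to Y$ defines the diagonal operator $(1_{X_\mu}\otimes h)_\mu\in\mathcal L(X,Y)$. It has the same norm as $h$, and we denote it by $h$. For $T\in\mathcal L(U,V)$, the interchange law gives
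$$(1_V\otimes h)(T\otimes X)=(T\otimes Y)(1_U\otimes h).\tag{1}$$

**Shifts.** For a word $\mu$ ending at $b$, let $s_\mu\in\mathcal L(X_\mu,1_b)$ map the summand indexed by $\nu$ identically onto the summand indexed by $\nu\mu$. This is an isometry, and
$$s_{\mu\nu}=s_\nu(s_\mu\otimes X_\nu).\tag{2}$$
Also $s_\mu^*s_\nu=0$ unless one of $\mu,\nu$ is a final segment of the other. We write $v_X=s_{\ell(X)}$, and $t_\sigma=s_{(a,\sigma)}$ when $a$ is understood.

**Vacuum.** For parallel $X,Y$ and $T\in\mathcal L(X,Y)$, let $E(T)=T_{\varnothing\varnothing}$. This is a 2-cell $X\to Y$. The map $E$ is contractive and \*-preserving, and $E(hTh')=hE(T)h'$ for 2-cells $h,h'$.

A *system* $\mathcal A$ is a family of closed subspaces $\mathcal A(X,Y)\subset\mathcal L(X,Y)$ that contains the 2-cells and shifts and is closed under products, adjoints and whiskering. Its *algebras* are $A_a=\mathcal A(1_a,1_a)$. Let $\mathcal A_0$ be the smallest system, and let $\mathcal A[x]$ be the system generated by $\mathcal A$ and $x$.

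## 3. Tame systems

A *branch projection over $\mathcal A$*, at the object $a$ and along the branch $\eta$, is a strongly convergent sum
$$x=\sum_{\sigma\in\eta}t_\sigma y_\sigma t_\sigma^*,\qquad y_\sigma\in A_a\text{ projections}.$$
The sum is block diagonal, so $x\in\mathcal L(1_a,1_a)$, and it can be whiskered term by term. Its *tail* $x^{(N)}$ is the sum over $|\sigma|\ge N$. Note that $x-x^{(N)}\in A_a$.

A *tower* is a transfinite sequence of systems $\mathcal A_\alpha$, starting at $\mathcal A_0$, with the following properties.

* At limit ordinals we take the closure of the union.
* Each $\mathcal A_{\alpha+1}$ is either $\mathcal A_\alpha$ or $\mathcal A_\alpha[x_\alpha]$, for a branch projection $x_\alpha$ over $\mathcal A_\alpha$.
* No branch is used twice.

A system is *tame* if it is the last term of a tower. We keep the tower as part of the data.

Fix a tame system $\mathcal A$. An infinite set $L$ of letters labelled $1_a$ is *fresh* if it contains only finitely many markers from each used branch. The set $I_a$ is fresh. So is the set of markers at $a$ along an unused branch.

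For finite $G\subset L$, let $e_G\in\mathcal L(1_a,1_a)$ project onto the summands indexed by the empty word and the words whose last letter is in $L\setminus G$. These projections decrease as $G$ grows.

A *creation operator* in $\mathcal L(X,Y)$ is a finite sum of terms $(s_\mu\otimes Y)h$, where $h:X\to X_\mu Y$ is a 2-cell. Creation operators belong to $\mathcal A_0$.

**Lemma 1.** *Let $L$ be fresh at $a$, let $X\in\mathcal C(a,b)$, and let $T\in\mathcal A(X,Y)$.*

*(a) For each $\varepsilon>0$ there is a creation operator $c$ with $\lim_G\|(T-c)(e_G\otimes X)\|<\varepsilon$.*

*(b) If $Y\in\mathcal C(a,b)$, then $\lim_G\|(e_G\otimes Y)(T-E(T))(e_G\otimes X)\|=0$.*

*(c) If $Y\in\mathcal C(a,b)$, then $(s_i\otimes Y)^*T(s_i\otimes X)\to E(T)$ in norm along the cofinite filter on $I_a$, and*
$$\|T-E(T)\|\le\sup_{d\in A_a,\ \|d\|\le1}\|T(d\otimes X)-(d\otimes Y)T\|.\tag{3}$$

*Proof.* (a) For $X$ with source $a$, define a seminorm on $\mathcal L(X,Y)$ by
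$$\|T\|_L=\lim_G\|T(e_G\otimes X)\|.$$
It satisfies $\|ST\|_L\le\|S\|\,\|T\|_L$. Let $\mathcal N$ be the family of closures of the spaces of creation operators in these seminorms.

Call $S$ *good* if left multiplication by every $S\otimes W$ preserves $\mathcal N$. It suffices to test this on single terms of creation operators. Good operators are closed under linear combinations, products, whiskering and norm limits. Identities are creation operators, so a good operator whose domain has source $a$ lies in $\mathcal N$. It therefore suffices to show that the generators of $\mathcal A$ and their adjoints are good.

The 2-cells are good by (1), and the $s_i$ are good by (2).

Apply $s_i^*\otimes W$ to $(s_\mu\otimes W)h$. If $\mu$ is nonempty, the result is zero or a creation operator, by (2). If $\mu$ is empty, the result has seminorm zero, since for large $G$
$$(s_i^*\otimes W)\,h\,(e_G\otimes X)=(s_i^*e_G\otimes W)\,h=0.$$

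Finally, suppose inductively that all elements of $\mathcal A_\alpha$ are good, and apply $x_\alpha\otimes W$ to $(s_\mu\otimes W)h$. For a letter $j$, the product $x_\alpha s_j$ is either $0$ or some $t_\sigma y_\sigma$. So if $\mu$ is nonempty, the result lies in $\mathcal A_\alpha$, and hence in $\mathcal N$. If $\mu$ is empty, the result has seminorm zero, because freshness gives $x_\alpha e_G=0$ for large $G$. Thus $x_\alpha$ is good, and transfinite induction proves (a).

(b) Take $c$ as in (a), and let $h$ be its term with empty word. For large $G$ we have $(e_G\otimes Y)c=(e_G\otimes Y)h$. Hence
$$\|(e_G\otimes Y)(T-h)(e_G\otimes X)\|<\varepsilon$$
for large $G$. The vacuum entry shows that $\|E(T)-h\|<\varepsilon$. So the limit in (b) is at most $2\varepsilon$.

(c) Apply (b) with $L=I_a$, using (1) and the identity $s_i=e_Gs_i$ for $i\in I_a\setminus G$. This gives the convergence. Inequality (3) follows by taking $d=s_i$. ∎

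Let $x$ be a branch projection over $\mathcal A$ at $a$ along an unused branch, and let $L$ be its set of markers. For each $G$ we have $x^{(N)}\le e_G$ for large $N$. Thus, for $X,Y\in\mathcal C(a,b)$ and $T\in\mathcal A(X,Y)$,
$$\|(x^{(N)}\otimes Y)(T-E(T))(x^{(N)}\otimes X)\|\longrightarrow0.\tag{4}$$

**Lemma 2 (linearity).** *Let $x$ be as above, and let $X,Y$ be any 1-cells with target $b$. The operators*
$$T+c\,(x\otimes Z)\,c'^*,$$
*with $T\in\mathcal A(X,Y)$, $Z\in\mathcal C(a,b)$, $c\in\mathcal A_0(Z,Y)$ and $c'\in\mathcal A_0(Z,X)$, are dense in $\mathcal A[x](X,Y)$.*

*Proof.* These operators form a linear space, by (1) and the existence of direct sums of the $Z$'s. Let $\mathcal V$ be the family of their closures. It contains $\mathcal A$ and $x$, and is closed under adjoints and whiskering. We must show that it is closed under products.

Let $S,S'$ be in $\mathcal A$. Modulo $\mathcal A$, the operator $S(x\otimes Z)S'^*$ equals $S(x^{(N)}\otimes Z)S'^*$. By Lemma 1(a), we can make the latter arbitrarily close to $c(x^{(N)}\otimes Z)c'^*\in\mathcal V$, by choosing suitable creation operators $c,c'$ and then $N$ large. So $S(x\otimes Z)S'^*\in\mathcal V$, and $\mathcal V$ is an $\mathcal A$-bimodule.

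It remains to treat $(x\otimes Z)S(x\otimes Z')$ with $S\in\mathcal A(Z',Z)$. Modulo $\mathcal V$, this equals $(x^{(N)}\otimes Z)S(x^{(N)}\otimes Z')$. By (4) and (1), its distance from $E(S)(x^{(N)}\otimes Z')\in\mathcal V$ tends to zero. ∎

**Proposition 3.** *A tame system defines a †-2-functor $\Phi:\mathcal C\to\mathsf{Corr}$, $a\mapsto A_a$, that is fully faithful on 2-cells.*

*Proof.* For $X\in\mathcal C(a,b)$ put $\Phi(X)=\mathcal A(1_b,X)$. Give it the $A_b$-valued inner product $\xi^*\xi'$ and the left action $d\cdot\xi=(d\otimes X)\xi$. Multiplication by $v_X$ identifies it with $v_Xv_X^*A_b$, so it is finite. The 2-cells act by left multiplication.

We have $\Phi(1_a)=A_a$. The bimodule map
$$\Phi(X)\otimes_{A_b}\Phi(Y)\to\Phi(XY),\qquad \xi\otimes\zeta\mapsto(\xi\otimes Y)\zeta$$
preserves inner products. It is onto because $\omega=(v_X^*\otimes Y)(v_X\otimes Y)\omega$. These maps are associative and unital by their formula, and natural by (1).

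A right module map $f:\Phi(X)\to\Phi(Y)$ is left multiplication by a unique $T\in\mathcal A(X,Y)$, namely $T=f(v_X^*)v_X$. It is a bimodule map exactly when $T(d\otimes X)=(d\otimes Y)T$ for all $d\in A_a$. By (1) and (3), this holds exactly when $T$ is a 2-cell. ∎

## 4. The diagonal construction

In Sections 4 and 5, a *homomorphism* is a real-linear, multiplicative, \*-preserving map, not necessarily unital. Such maps are contractive.

An *elementary map* $A_a\to A_b$ is a map of the form
$$d\mapsto S(d\otimes Z)S'^*,\qquad Z\in\mathcal C(a,b),\quad S,S'\in\mathcal A(Z,1_b).$$

**Proposition 4.** *There is a tame system with the following property. For every homomorphism $F:A_a\to A_b$ and every $\varepsilon>0$, there is a set $\mathcal E$ of fewer than $\lambda$ elementary maps such that each projection $p\in A_a$ satisfies $\|F(p)-\Psi(p)\|\le\varepsilon$ for some $\Psi\in\mathcal E$.*

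*Proof.* **Step 1: tasks.** For each $Z\in\mathcal C(a,b)$, choose a dense subset of $\mathcal A_0(Z,1_b)$ of size at most $\lambda$. Let $\mathcal D(a,b)$ be the set of triples $\Theta=(Z,c,c')$ with $c,c'$ in that subset. We regard $\Theta$ as the bounded linear map
$$\Theta(d)=c(d\otimes Z)c'^*,\qquad d\in\mathcal L(1_a,1_a).$$
Write $\mathcal D(a,b)$ as an increasing union of sets $\mathcal D_n(a,b)$, $n\geq0$, each of size less than $\lambda$.

Consider the following data: objects $a,b$, a number $\varepsilon>0$, and for each $\sigma\in\mathbb T$ a projection $y_\sigma\in\mathcal L(1_a,1_a)$ and contractions $r_\sigma,f_\sigma\in\mathcal L(1_b,1_b)$. For a branch $\eta$ put $x_\eta=\sum_{\sigma\in\eta}t_\sigma y_\sigma t_\sigma^*$ and
$$K_\eta=\{z\in\mathcal L(1_b,1_b):\ r_\sigma^*zr_\sigma=f_\sigma\text{ for }\sigma\in\eta,\quad r_\sigma^*zr_\sigma=0\text{ for }\sigma\notin\eta\}.$$
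The set $K_\eta$ is convex. If it is empty, distances to it are $\infty$.

We call the data a *task* if, whenever distinct branches $\eta,\eta'$ have the same node at level $n$,
$$\|z-z'-\Theta(x_\eta-x_{\eta'})\|\ge\varepsilon/2\qquad\text{for all }z\in K_\eta,\ z'\in K_{\eta'},\ \Theta\in\mathcal D_n(a,b).\tag{5}$$
This definition does not refer to the system we are about to build. There are at most $\theta^\lambda=\theta$ tasks. Assign tasks to stages $\alpha<\theta$ so that each task occurs at unboundedly many stages.

**Step 2: the tower.** We build a tower $(\mathcal A_\alpha)_{\alpha\le\theta}$ with algebras $A_b^\alpha$. At each stage we make at most one *promise*. A promise is a triple $(b',K,\delta)$, with $K\subset\mathcal L(1_{b'},1_{b'})$ convex and $\delta>0$. It requires
$$\operatorname{dist}(K,A_{b'}^\beta)\ge\delta$$
at all later stages $\beta$. Promises survive limit stages automatically.

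At stage $\alpha$, do nothing unless all the $y_\sigma$ of the current task lie in $A_a^\alpha$. If they do, we claim that there is an unused branch $\eta$ such that $\mathcal A_\alpha[x_\eta]$ keeps all old promises and also the new promise $(b,K_\eta,\varepsilon/4)$. We then put $\mathcal A_{\alpha+1}=\mathcal A_\alpha[x_\eta]$ and make that promise.

To prove the claim, let $\kappa=|\alpha|+\lambda<\theta$. At most $\kappa$ branches have been used, and at most $\kappa$ promises have been made. Fix a dense subset $D_{b'}\subset A_{b'}^\alpha$ of size at most $\kappa$ for each object $b'$. For unused $\eta$, Lemma 2 shows that the elements
$$T+\Theta(x_\eta),\qquad T\in D_{b'},\quad\Theta\in\mathcal D(a,b'),$$
are dense in the algebra of $\mathcal A_\alpha[x_\eta]$ at $b'$.

Suppose that $\eta$ breaks an old promise $(b',K,\delta)$. Then for some $T$, $\Theta$ and positive integer $m$,
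$$\operatorname{dist}(K,\,T+\Theta(x_\eta))<\delta-1/m.\tag{6}$$
Fix the promise and $T,\Theta,m$, and suppose that distinct branches $\eta_1,\dots,\eta_k$ satisfy (6). By convexity, (6) also holds for the average $\bar x=\frac1k\sum_jx_{\eta_j}$.

For large $N$ the tails $x_{\eta_j}^{(N)}$ are mutually orthogonal. So $\bar x$ is within $1/k$ of $A_a^\alpha$, and $T+\Theta(\bar x)$ is within $\|\Theta\|/k$ of $A_{b'}^\alpha$. The promise now gives
$$\delta\le\delta-1/m+\|\Theta\|/k,$$
that is, $k\le m\|\Theta\|$. Hence at most $\kappa$ unused branches break an old promise.

Suppose that $\eta$ breaks its own new promise. Then there are $z_\eta\in K_\eta$, $T\in D_b$, $n\geq0$ and $\Theta\in\mathcal D_n(a,b)$ with
$$\|z_\eta-T-\Theta(x_\eta)\|<\varepsilon/4.$$
By (5), two distinct such branches cannot share $T$, $n$, $\Theta$ and their node at level $n$. So there are at most $\kappa$ of these as well.

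There are $\theta>\kappa$ branches in all, which proves the claim.

Put $\mathcal A=\mathcal A_\theta$. Since $\operatorname{cf}\theta>\lambda$, the union of the earlier systems is already closed, and any $\lambda$ of its elements lie in a single $\mathcal A_\alpha$ with $\alpha<\theta$. Consequently:

$(*)$ *For every task with all $y_\sigma\in A_a$, there is a branch $\eta$ with $x_\eta\in A_a$ and $K_\eta\cap A_b=\emptyset$.*

**Step 3: a counterexample would give a task.** Suppose that the conclusion fails for $F:A_a\to A_b$ and $\varepsilon$. Write $\mathcal D_n=\mathcal D_n(a,b)$. By recursion along $\prec$, we choose for each node $\sigma$:

* an isometry $u_\sigma=t_\sigma s_{i(\sigma)}$ with $i(\sigma)\in I_a$;
* a projection $p_\sigma\in A_a$;
* unit vectors $\xi_{\sigma,\Theta}\in H(1_b)$, for $\Theta\in\mathcal D_{|\sigma|}$.

For each $\Theta=(Z,c,c')\in\mathcal D_{|\sigma|}$ we require
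$$\big\|\big(F(p_\sigma)-F(u_\sigma)^*\,\Theta(u_\sigma p_\sigma u_\sigma^*)\,F(u_\sigma)\big)\xi_{\sigma,\Theta}\big\|>\varepsilon,\tag{7}$$
$$\|c\|\,\big\|(u_\tau u_\tau^*\otimes Z)\,c'^*F(u_\sigma)\xi_{\sigma,\Theta}\big\|\le2^{-|\tau|-3}\varepsilon\qquad\text{for all }\tau\succ\sigma.\tag{8}$$

At the node $\tau$, we first choose $i(\tau)$. For fixed $Z$, the projections $t_\tau s_is_i^*t_\tau^*\otimes Z$, $i\in I_a$, are mutually orthogonal. So each of the fewer than $\lambda$ conditions (8) excludes only finitely many $i$, and some $i(\tau)\in I_a$ satisfies them all.

The maps $d\mapsto F(u_\tau)^*\Theta(u_\tau du_\tau^*)F(u_\tau)$, for $\Theta\in\mathcal D_{|\tau|}$, are elementary, and there are fewer than $\lambda$ of them. Our assumption on $F$ therefore supplies $p_\tau$ and vectors satisfying (7).

Put
$$y_\sigma=s_{i(\sigma)}p_\sigma s_{i(\sigma)}^*,\qquad r_\sigma=F(u_\sigma),\qquad f_\sigma=F(p_\sigma),$$
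so that $x_\eta=\sum_{\sigma\in\eta}u_\sigma p_\sigma u_\sigma^*$.

We check (5). Let $\sigma$ be the $\prec$-first node in the symmetric difference of $\eta$ and $\eta'$. By symmetry, assume $\sigma\in\eta$. Then $|\sigma|>n$, so $\Theta\in\mathcal D_{|\sigma|}$. We have $r_\sigma^*(z-z')r_\sigma=F(p_\sigma)$ and
$$x_\eta-x_{\eta'}=u_\sigma p_\sigma u_\sigma^*+\sum\pm\,u_\tau p_\tau u_\tau^*,$$
where the sum involves only nodes $\tau\succ\sigma$, at most two per level. By (7) and (8),
$$\big\|r_\sigma^*\big(z-z'-\Theta(x_\eta-x_{\eta'})\big)r_\sigma\,\xi_{\sigma,\Theta}\big\|>\varepsilon-2\sum_{k\ge0}2^{-k-3}\varepsilon=\varepsilon/2 .$$

So we have a task. Take $\eta$ from $(*)$. The element $u_\sigma^*x_\eta u_\sigma$ equals $p_\sigma$ if $\sigma\in\eta$, and $0$ otherwise. Applying $F$ gives $F(x_\eta)\in K_\eta\cap A_b$, a contradiction. ∎

## 5. Every homomorphism comes from a 1-cell

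Let $\mathcal A$ be the system of Proposition 4.

**Proposition 5.** *For every homomorphism $F:A_a\to A_b$ there are $Z\in\mathcal C(a,b)$ and an isometry $v\in\mathcal A(Z,1_b)$ such that*
$$F(d)=v(d\otimes Z)v^*\qquad(d\in A_a).$$

*Proof.* Put $P=F(1)$. For $Y\in\mathcal C(a,b)$ and $w\in\mathcal A(1_b,Y)$, define the real-linear map
$$\partial_w(d)=(d\otimes Y)w-wF(d).$$
It satisfies the Leibniz rule $\partial_w(dd')=(d\otimes Y)\partial_w(d')+\partial_w(d)F(d')$.

**Step 1: an approximate intertwiner on projections.** Fix $\varepsilon>0$ and take $\mathcal E$ from Proposition 4. Let $\Psi=S(\,\cdot\otimes Z)S'^*$ be in $\mathcal E$. Lemma 1(a) gives a creation operator $c_\Psi=\sum_\nu s_\nu h_\nu$ such that
$$\|S'\|\,\|(S-c_\Psi)(s_i\otimes Z)\|\le\varepsilon\tag{9}$$
for all but finitely many $i\in I_a$. Since $|\mathcal E|<\lambda$, we can fix one $i\in I_a$ that satisfies (9) for every $\Psi\in\mathcal E$ and occurs in none of the words appearing in the $c_\Psi$.

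Let $\Omega$ be the set of words from $a$ to $b$ that avoid $i$. The isometries $s_{i\nu}\in\mathcal A(X_\nu,1_b)$, for $\nu\in\Omega$, have orthogonal ranges. For a projection $q\in A_a$, define a projection on $H(1_b)$ by the strong sum
$$\Pi(q)=\sum_{\nu\in\Omega}s_{i\nu}(q\otimes X_\nu)s_{i\nu}^*.$$

Choose $\Psi\in\mathcal E$ with $\|F(s_iqs_i^*)-\Psi(s_iqs_i^*)\|\le\varepsilon$. By (9), (1) and (2), $F(s_iqs_i^*)$ is within $2\varepsilon$ of the finite sum
$$c_\Psi(s_iqs_i^*\otimes Z)S'^*=\sum_\nu s_{i\nu}(q\otimes X_\nu)\,h_\nu\,(s_i^*\otimes Z)S'^*.$$
Multiplying on the right by $F(s_i)$, we obtain for every projection $q$
$$\|(1-\Pi(q))F(s_i)F(q)\|\le2\varepsilon.\tag{10}$$
For $q=1$, the same formula gives a finite set $\Lambda\subset\Omega$ with
$$\Big\|\Big(1-\sum_{\nu\in\Lambda}s_{i\nu}s_{i\nu}^*\Big)F(s_i)\Big\|\le2\varepsilon.$$

Let $Y=\bigoplus_{\nu\in\Lambda}X_\nu$, and let $J\in\mathcal A(Y,1_b)$ be the isometry with components $s_{i\nu}$. Put $w=J^*F(s_i)$. Then $w$ is a contraction in $\mathcal A(1_b,Y)$, with $w=wP$ and $\|w^*w-P\|\le4\varepsilon^2$.

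Since $J^*\Pi(q)=(q\otimes Y)J^*$, inequality (10) gives $\|((1-q)\otimes Y)wF(q)\|\le2\varepsilon$. Apply this to both $q$ and $1-q$ in the identity
$$\partial_w(q)=(q\otimes Y)wF(1-q)-((1-q)\otimes Y)wF(q).$$
We get $\|\partial_w(q)\|\le4\varepsilon$ for every projection $q\in A_a$.

**Step 2: from projections to the unit ball.** Take isometries $g,g'\in A_a$ with orthogonal ranges. For a unitary $u\in A_a$, the element $q_u=\frac12(gu+g')(gu+g')^*$ is a projection, and
$$gug^*=4\,(gg^*)\,q_u\,(g'g'^*)\,q_1\,(gg^*).$$
The Leibniz rule gives $\|\partial_w(gug^*)\|\le80\varepsilon$.

Put $\tilde w=(g^*\otimes Y)wF(g)$. Then
$$\partial_{\tilde w}(u)=(g^*\otimes Y)\,\partial_w(gug^*)\,F(g).$$
By the Russo–Dye theorem, the unit ball of $A_a$ is the closed convex hull of the unitaries. Hence $\|\partial_{\tilde w}\|\le80\varepsilon$. Also $\tilde w=\tilde wP$, and the bound on $\partial_w(gg^*)$ gives $\|\tilde w^*\tilde w-P\|\le4\varepsilon+4\varepsilon^2$.

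**Step 3: an exact intertwiner.** Put $\varepsilon_n=2^{-n-2}$ for $n\ge0$. Steps 1 and 2 give contractions $w_n=w_nP\in\mathcal A(1_b,Y_n)$ with
$$\|\partial_{w_n}\|\le\varepsilon_n,\qquad\|w_n^*w_n-P\|\le\varepsilon_n.$$
Define 2-cells $h_{mn}=E(w_mw_n^*)$, so that $h_{mn}^*=h_{nm}$. By (3), $\|h_{mn}-w_mw_n^*\|\le\varepsilon_m+\varepsilon_n$. Therefore
$$\|h_{mn}w_n-w_m\|\le\varepsilon_m+2\varepsilon_n.\tag{11}$$

Take adjoints in (11), multiply on the left by $w_0$, and apply $E$. This gives $\|h_{0n}h_{nm}-h_{0m}\|\le\varepsilon_m+2\varepsilon_n$. Using (11) again with $m$ and $n$ exchanged, we get
$$\|h_{0m}w_m-h_{0n}w_n\|\le3(\varepsilon_m+\varepsilon_n).$$
So $h_{0n}w_n$ converges to some $w_\infty=w_\infty P\in\mathcal A(1_b,Y_0)$. By (1), $\partial_{w_\infty}=0$. By (11), $\|w_\infty-w_0\|\le\frac14$, and so $\|w_\infty^*w_\infty-P\|\le\frac34$.

Thus $w_\infty^*w_\infty$ is invertible in $PA_bP$, and it commutes with $F(A_a)$. The element $\hat w=w_\infty(w_\infty^*w_\infty)^{-1/2}$ satisfies $\hat w^*\hat w=P$ and $\partial_{\hat w}=0$.

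The projection $\hat w\hat w^*$ commutes with every $d\otimes Y_0$, so by (3) it is a 2-cell. By completeness, $\hat w\hat w^*=kk^*$ for an isometric 2-cell $k:Z\to Y_0$. Then $v=\hat w^*k$ is the required isometry. ∎

## 6. Nuclearity and simplicity

We use the following standard facts [BO].

* Nuclearity passes to quotients, extensions, corners and closures of directed unions.
* A C\*-algebra with a circle action is nuclear if its fixed-point algebra is nuclear.
* $A$ is nuclear if and only if $A^{**}$ is injective. In that case every representation of $A$ generates an injective von Neumann algebra.
* Injectivity passes to direct products and direct summands. If a corner $qMq$ is injective, so is the summand of $M$ cut out by the central support of $q$.

**Proposition 6.** *If every $\operatorname{End}(X)$ is nuclear, then the algebras of every tame system are nuclear.*

*Proof.* We use induction along the tower. Limit stages are immediate.

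*The initial system.* By (1) and (2), the linear spans of the operators $(s_\mu\otimes Y)h(s_\nu\otimes X)^*$, with $h$ a 2-cell, are closed under products, adjoints and whiskering. So $A_b^0$ is the closed span of the operators $s_\mu hs_\nu^*$ with $\mu,\nu$ ending at $b$.

The grading of $H(1_b)$ by word length gives a circle action on $A_b^0$. Its fixed-point algebra is the closure of $\bigcup_n(B_0+\dots+B_n)$, where $B_n$ is the closed span of the terms with $\mu,\nu$ both of length $n$.

Take a finite set of words of length $n$ ending at $b$. The corresponding terms span a homomorphic image of a finite direct sum of algebras $\operatorname{End}(\bigoplus_\mu X_\mu)$, one for each source object. Hence $B_n$ is nuclear. Since $B_n$ is an ideal in $B_0+\dots+B_n$, these sums are nuclear by induction. So $A_b^0$ is nuclear.

*A successor stage.* Let $x$ be the new branch projection, at the object $a$. Put $A=A_b^\alpha$, $B=A_b^{\alpha+1}$ and $M=B^{**}$, and assume that $A$ is nuclear.

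Fix $Z\in\mathcal C(a,b)$ and write $v=v_Z$. The projections $q_N=v(x^{(N)}\otimes Z)v^*\in B$ decrease to a projection $q=q(Z)\in M$. By (1), the map $h\mapsto qvhv^*$ is a \*-homomorphism on $\operatorname{End}(Z)$. Its image $Q$ is a nuclear C\*-algebra. We claim that $qBq=Q$.

For $T\in A$, formula (4) gives $qTq=qvE(v^*Tv)v^*\in Q$. By Lemma 2, it remains to consider $T=c(x\otimes Y)c'^*$. Modulo $A$, this equals $T_N=c(x^{(N)}\otimes Y)c'^*$. Two applications of (4) give
$$\|q_NT_Nq_N-q_N\,vE(v^*c)E(c'^*v)v^*\|\to0.$$
So $\operatorname{dist}(qTq,Q)=\operatorname{dist}(qT_Nq,Q)\to0$. This proves the claim.

It follows that $qMq$ is injective. Let $z$ be the supremum of the central supports of all the $q(Z)$. Then $zM$ is injective.

On the complementary summand, for every $Z,c,c'$,
$$(1-z)\,c(x^{(N)}\otimes Z)c'^*=(1-z)(cv^*)\,q_N\,(vc'^*)\longrightarrow0$$
in the weak\* topology. By Lemma 2, $(1-z)A$ is therefore weak\* dense in $(1-z)M$. So this summand is also injective, and $B$ is nuclear. ∎

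**Proposition 7.** *If all 1-cells have conjugates and $\operatorname{End}(1_b)=\mathbb C$, then $A_b$ is simple and purely infinite in every tame system.*

*Proof.* The algebra $A_b$ contains non-unitary isometries, so it is not $\mathbb C$. It therefore suffices to find, for each nonzero positive $T\in A_b$, an element $k\in A_b$ with $k^*Tk$ invertible.

Some diagonal entry $h=T_{\nu\nu}=E(s_\nu^*Ts_\nu)$ is nonzero and positive. Put $Z=X_\nu\in\mathcal C(a,b)$. Let $R:1_b\to\bar ZZ$ be part of a solution of the conjugate equations. Those equations recover $h^{1/2}$ from $(1_{\bar Z}\otimes h^{1/2})R$. Hence $R^*(1_{\bar Z}\otimes h)R$ is a scalar $\gamma>0$.

By (1), the operator $g=(v_{\bar Z}\otimes Z)R\in\mathcal A(1_b,Z)$ satisfies $g^*hg=\gamma1$. Put $k_i=s_\nu(s_i\otimes Z)g\in A_b$ for $i\in I_a$. Lemma 1(c) gives $k_i^*Tk_i\to\gamma1$ in norm. ∎

## 7. Proofs of the main results

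**Proof of Theorem A.** Take the system of Proposition 4 and the functor of Proposition 3. The functor is fully faithful on 2-cells.

The algebra $A_b$ contains infinitely many isometries with orthogonal ranges. So every finitely generated projective Hilbert $A_b$-module is unitarily isomorphic to $PA_b$ for a projection $P\in A_b$. A left action of $A_a$ on it is a \*-homomorphism $F:A_a\to A_b$ with $F(1)=P$.

With $Z$ and $v$ from Proposition 5, the map $\xi\mapsto v\xi$ is a unitary bimodule isomorphism $\Phi(Z)\to PA_b$. So $\Phi$ is an equivalence on every hom-category.

Assertions 1 and 2 are Propositions 6 and 7. Assertion 3 holds because $H(1_a)$ is separable in the separable case. For assertion 4, a \*-homomorphism $\pi:A_a^{\rm op}\to A_b$ gives a conjugate-linear homomorphism $d\mapsto\pi(d^*)$ on $A_a$. By Proposition 5 this map is also complex-linear, so it is zero. ∎

**Proof of Corollary B.** Apply Theorem A to each hom-2-category. Then use the transport lemma of [F, §3.2]. It says that a family of †-2-equivalences out of the hom-2-categories of a C\*-3-category extends to a †-3-equivalence onto a C\*-3-category with the same objects and the prescribed hom-2-categories. ∎

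**Proof of Corollary C.** Endomorphism algebras in a unitary tensor category are finite dimensional. So Theorem A gives a simple nuclear purely infinite algebra $A$ with $\mathsf{Corr}(A,A)\simeq\mathcal C$.

Let $p=1-ss^*$ for a non-unitary isometry $s\in A$, and put $B=pAp$. This is a full corner, so $\mathsf{Corr}(B,B)\simeq\mathcal C$. Also $[1_B]=0$ in $K_0(B)$.

A nonzero finite correspondence is given by a \*-homomorphism $F:B\to M_n(B)$, and $[F(1)]=F_*[1_B]=0=[1_B]$. In a purely infinite simple C\*-algebra, nonzero projections with the same $K_0$-class are equivalent [C]. Hence the underlying right module is isomorphic to $B$, and the correspondence comes from a unital endomorphism. ∎

**Proof of Corollary D.** Apply Corollary C to the category of finite-dimensional $G$-graded Hilbert spaces. Its invertible objects, up to isomorphism, form the group $G$.

The correspondence of a unital endomorphism is invertible exactly when the endomorphism is an automorphism. Two automorphisms give isomorphic correspondences exactly when they differ by an inner automorphism. Hence $\operatorname{Out}(B)\cong G$.

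By pure infiniteness, $A$ embeds in its corner $B$. An embedding $B^{\rm op}\to B$ would thus give an embedding $A^{\rm op}\to A$, contrary to assertion 4. The last statement follows from assertion 3. ∎

### Limits of the theorem

**Nonseparable algebras are necessary, even for fusion categories.** Suppose that $A$ is separable and unital, and that $\mathsf{Corr}(A,A)$ is a fusion category. Then $\operatorname{Out}(A)$ is finite and $A$ has trivial centre. A separable C\*-algebra without continuous trace has uncountable outer automorphism group [Ph]. So $A$ has continuous trace, hence is a matrix algebra, and the category is trivial.

**The W\*-analogue is false in this generality.** Take the semisimple W\*-tensor category with simple objects $1,X$ and $X\otimes X=0$. A fully faithful realization by bimodules would be over a factor, since the unit is simple. But the Connes fusion of nonzero bimodules over a factor is nonzero.

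**What is not claimed.** In Corollary B, the composition of 1-cells is transported from the given tricategory; it is not identified with a tensor product of algebras. Corollary D does not address whether a *separable* simple nuclear C\*-algebra can fail to be isomorphic to its opposite.

## References

[BHP] A. Brothier, M. Hartglass, D. Penneys, *Rigid C\*-tensor categories of bimodules over interpolated free group factors*, J. Math. Phys. 53 (2012).

[BO] N. Brown, N. Ozawa, *C\*-Algebras and Finite-Dimensional Approximations*, AMS, 2008.

[C] J. Cuntz, *K-theory for certain C\*-algebras*, Ann. of Math. 113 (1981).

[CG] A. L. S. Corner, R. Göbel, *Prescribing endomorphism algebras, a unified treatment*, Proc. London Math. Soc. 50 (1985).

[F] G. Ferrer, *Foundations for operator algebraic tricategories*, arXiv, 2024.

[FH] I. Farah, I. Hirshberg, *Simple nuclear C\*-algebras not isomorphic to their opposites*, Proc. Natl. Acad. Sci. USA 114 (2017).

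[FR] S. Falguières, S. Raum, *Tensor C\*-categories arising as bimodule categories of II₁ factors*, Adv. Math. 237 (2013).

[FV] S. Falguières, S. Vaes, *The representation category of any compact group is the bimodule category of a II₁ factor*, J. Reine Angew. Math. 643 (2010).

[GLR] P. Ghez, R. Lima, J. E. Roberts, *W\*-categories*, Pacific J. Math. 120 (1985).

[GY] L. Giorgetti, W. Yuan, *Realization of rigid C\*-bicategories as bimodules over type II₁ von Neumann algebras*, Adv. Math. 415 (2023).

[HH] M. Hartglass, R. Hernández Palomares, *Realizations of rigid C\*-tensor categories as bimodules over GJS C\*-algebras*, J. Math. Phys. 61 (2020).

[Ki] K. Kitamura, *Actions of tensor categories on Kirchberg algebras*, arXiv, 2024.

[Ko] P. Koszmider, *Banach spaces of continuous functions with few operators*, Math. Ann. 330 (2004).

[Ph] J. Phillips, *Outer automorphisms of separable C\*-algebras*, J. Funct. Anal. 70 (1987).

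[Po] S. Popa, *An axiomatization of the lattice of higher relative commutants of a subfactor*, Invent. Math. 120 (1995).

[Y] W. Yuan, *Rigid C\*-tensor categories and their realizations as Hilbert C\*-bimodules*, Proc. Edinb. Math. Soc. 62 (2019).
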